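# Verbally pure subgroups of free and hyperbolic groups are retracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Myasnikov and Roman'kov proved that a subgroup $H$ of a finitely generated free group $G$ is a retract if, for every word $w$, each value of $w$ in $G$ that lies in $H$ is a value of $w$ in $H$. We show that it suffices for each such value to be a product, of any length, of values of $w^{\pm1}$ in $H$. The same holds in all torsion-free hyperbolic groups and limit groups. The main step is a local–global principle: a finite system of equations over a non-elementary torsion-free hyperbolic group is solvable if it is solvable in every quotient that satisfies a law.

## 1. Introduction

For a word $w$ and a group $G$, let $w[G]$ be the set of values of $w$ in $G$, and let $w(G)=\langle w[G]\rangle$ be the verbal subgroup. A subgroup $H\le G$ is

* *algebraically closed* if every finite system of equations with constants in $H$ that is solvable in $G$ is solvable in $H$;
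* *verbally closed* if $w[G]\cap H=w[H]$ for every $w$;
* *verbally pure* if $w(G)\cap H=w(H)$ for every $w$.

We always have
$$\text{retract}\Rightarrow\text{algebraically closed}\Rightarrow\text{verbally closed}\Rightarrow\text{verbally pure}.$$
For the last implication, apply verbal closedness to products of copies of $w^{\pm1}$ in disjoint variables.

### Previous results

Myasnikov and Roman'kov [MR] asked when $w(G)\cap H=w(H)$ and when $w[G]\cap H=w[H]$. They proved that verbally closed subgroups of free groups of finite rank are retracts. Klyachko and Mazhuga [KM] extended this to free subgroups of arbitrary finitely generated groups, and Mazhuga [M] treated free products.

The strongest result in this direction is due to Bogopolski [B]. An acylindrically hyperbolic group with no non-trivial finite normal subgroup is algebraically closed in every group in which it is verbally closed. He also showed that verbally closed subgroups of torsion-free hyperbolic groups are retracts, solving Problem 5.2 of [MR].

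All these theorems assume verbal closedness, which supplies a solution of a chosen test equation. Verbal purity supplies only a product of uncontrolled length. To my knowledge, it was not known to force a retraction even when $G$ is free.

### New results

Laws are always understood to be non-trivial. Let $H$ act non-elementarily and acylindrically on a hyperbolic geodesic space. Call a normal subgroup $N\trianglelefteq H$ **admissible** if all its non-trivial elements are loxodromic, and $H/N$ is torsion-free and satisfies a law. Let $\mathcal A$ be the class of groups having such an action and an admissible subgroup. These groups are torsion-free and contain non-abelian free subgroups.

The class $\mathcal A$ contains the following groups.

* Non-abelian free groups, and all non-cyclic subgroups of torsion-free hyperbolic groups. Take $N=H$.
* Free products $A*B$ of non-trivial torsion-free groups satisfying laws. Take $N=\ker(A*B\to A\times B)$.
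* Non-abelian subgroups of limit groups. A limit group is hyperbolic relative to finitely many free abelian subgroups of finite rank [Da], and acts acylindrically on its relative Cayley graph [Os]. Being residually torsion-free nilpotent, it has a torsion-free nilpotent quotient in which these subgroups embed. Intersect the kernel with $H$.

**Theorem 1.** *Let $H\in\mathcal A$ and let $G$ be any group containing $H$. If $H$ is verbally pure in $G$, then $H$ is algebraically closed in $G$.*

**Corollary 2.** *Let $G$ be a free group of finite rank or, more generally, a torsion-free hyperbolic group or a limit group. A subgroup $H\le G$ is a retract if and only if $w(G)\cap H=w(H)$ for every word $w$.*

This strengthens both the main theorem of [MR] and Bogopolski's solution of their Problem 5.2. The proof rests on the following result.

**Theorem 3.** *Let $H\in\mathcal A$. A finite system of equations with constants in $H$ has a solution in $H$ if and only if it has a solution in $H/w(H)$ for every non-trivial word $w$.*

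The analogous statement for finite quotients fails for free groups [CK]. The closest positive result I know is due to Coulon and Sela [CS]. For non-elementary torsion-free hyperbolic $H$ and large odd $n$, they lift homomorphisms $\Gamma\to H/H^n$ with non-abelian image, provided no quotient of the finitely generated group $\Gamma$ has an essential root splitting. Theorem 3 concerns solvability and puts no restriction on the system.

**Remark.** Theorem 1 does not extend to all the groups in Bogopolski's theorem. Let $P$ be a finitely presented torsion-free simple group containing a non-abelian free group [BM], and let $H=P*P$. Then $w(H)=H$ for every $w\ne1$, so $H$ is verbally pure in every overgroup. But if $h\in H$ is not a square, then $H$ is not verbally closed in $\langle H,t\mid t^2=h\rangle$. So purity is strictly weaker than verbal closedness, and the law in the definition of $\mathcal A$ cannot be dropped.

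### Sources

The one deep external input is Coulon's construction of partial periodic quotients [C], which builds on Delzant–Gromov [DG]. Proposition 6 is a statement of Cohen–Lyndon type; compare [Ol, DGO]. Lemma 7 is inspired by the modified projections of [BBFS]. Counting triangles follows Delzant [De]; Agol and Liu [AL] used such counts to lift homomorphisms through Dehn fillings. The use of test words comes from [MR].

## 2. Periodic towers

Write $(x|y)_c=\frac12\big(d(c,x)+d(c,y)-d(x,y)\big)$. A space is *1-hyperbolic* if
$$(x|z)_c\ge\min\{(x|y)_c,(y|z)_c\}-1$$
for all points. Equivalently, it satisfies the four-point inequality
$$d(x,z)+d(y,t)\le\max\{d(x,y)+d(z,t),\ d(x,t)+d(y,z)\}+2.$$
A path is *short* if its length exceeds the distance between its endpoints by at most $1$.

Fix $H\in\mathcal A$ together with its action.

**Theorem 4 (Coulon).** *Let $N$ be admissible, $S\subset H$ finite, and $D\ge10^4$. For every sufficiently large prime $n$ there are normal subgroups $1=K_0\le K_1\le\cdots$ of $H$, contained in $N$, as follows. Put*
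$$H_k=H/K_k,\qquad R_k=K_{k+1}/K_k,\qquad K=\bigcup_kK_k.$$
*Each $H_k$ acts isometrically on a length space $Y_k$ with an invariant set $C_k$ of "apices", and:*

**(T1)** *$Y_k$ and $\bar Y_k=Y_k/R_k$ are 1-hyperbolic length spaces. Distinct apices are at least $D$ apart. For $1\ne g\in R_k$ and $y\in Y_k$ we have $d(y,gy)\ge\min\{d(y,C_k),D\}$.*

**(T2)** *The stabilizer $E_c$ of an apex $c$ is the maximal virtually cyclic subgroup containing an infinite-order element $h_c\in N/K_k$. This element is primitive in $N/K_k$; in particular it generates $E_c\cap(N/K_k)$ if that group is cyclic. The elements $h_c^n$ generate $R_k$, and $R_k\cap E_c=\langle h_c^n\rangle$.*

**(T3)** *There are equivariant 1-Lipschitz maps $\bar Y_k\to Y_{k+1}$ whose images are at distance at least $D$ from $C_{k+1}$. There is $o_0\in Y_0$ with $d(o_0,C_0)\ge D$ and $d(o_0,so_0)\le1$ for $s\in S$. Every non-trivial element of $S\cap N$ fixes an apex in $C_0$.*

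**(T4)** *Every finite-order element of $H_{k+1}$ is the image of a finite-order element of $H_k$ or of an element of some $E_c$. The group $N/K$ satisfies $x^n=1$.*

We call these data a *tower over $N$* with exponent $n$ and kernel $K$.

Theorem 4 records the construction in [C, §5 and §6.1], namely Proposition 6.1, its proof and its iteration. The small cancellation theorem used there is also summarized in [CSW, Theorem 4.12]. Here is the dictionary.

Coulon's hypotheses hold because $H$ is torsion-free, so $N$ has no involutions and his invariant $e(N,X)$ equals $1$. Our $Y_k$ is his cone-off space at step $k$, and $\bar Y_k$ is the space that is shrunk and coned off at the next step. The small cancellation theorem holds for every cone radius $\rho\ge\rho_0$, with a hyperbolicity constant $\delta_1$ independent of $\rho$. We may therefore take $\rho_0\ge5D\delta_1$, and we divide all metrics by $\delta_1$. The initial space is scaled so that $S$ moves a base point by at most $\delta_1$. The primitive roots of the non-trivial elements of $S\cap N$ are then short enough to be among the $h_c$ of the first step.

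Let $o_k\in Y_k$ be the image of $o_0$. Bars denote images in $\bar Y_k$ or in quotient groups. By (T1):

**(L)** *If $\min\{d(y,C_k),D\}\ge m$ and $d(y,y')<m/2$, then $y'$ is the only point of $R_ky'$ at distance less than $m/2$ from $y$. Hence $d(\bar y,\bar y')=d(y,y')$.*

Also, $S$ *embeds in* $H/K$. Indeed, elements of $S^{-1}S$ move $o_k$ by at most $2$, so they never represent non-trivial elements of $R_k$.

## 3. The relation module

Fix a tower. Homology has integer coefficients and is written $\mathrm H_*$.

For a metric space $B$, let $\operatorname{Rips}(B)$ be the complex whose simplices are the finite subsets of diameter at most $10$. Let $Y_k^\circ$ and $\bar Y_k^\circ$ be the sets of points at distance at least $100$ from all apices. By (L), the map
$$\operatorname{Rips}(Y_k^\circ)\to\operatorname{Rips}(\bar Y_k^\circ)\tag{1}$$
is the covering given by a free action of $R_k$.

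**Lemma 5.** *We have $\mathrm H_2(R_k)=0$ and $\mathrm H_1(R_k)=\bigoplus_{c\in C_k/R_k}\langle h_c^n\rangle$.*

*Proof.* Drop the index $k$. The Rips complex of a 1-hyperbolic length space is contractible, as is that of any closed ball in it. We recall the argument. In a finite subcomplex, take a vertex $v$ farthest from the centre $c$. If $d(v,c)\le5$, the subcomplex lies in a simplex. Otherwise choose $v'$ with $d(v,v')\le5$ and $d(v',c)\le d(v,c)-4$. By the four-point inequality, every neighbour of $v$ in the subcomplex is within $8$ of $v'$. So we can push $v$ to $v'$ and repeat.

The complex $\operatorname{Rips}(Y)$ is the union of $\operatorname{Rips}(Y^\circ)$ and the disjoint complexes $\operatorname{Rips}(B_c)$, where $B_c$ is the closed ball of radius $110$ about an apex $c$. Replace each $\operatorname{Rips}(B_c)$ by the cone with vertex $c$ over $\operatorname{Rips}(B_c\cap Y^\circ)$. The resulting $R$-complex $Z$ is still contractible, and $R$ acts freely on $Z\setminus C$.

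By (1), $Z/R$ is the complex obtained from $\bar Y$ by the same construction, so it too is contractible. In equivariant homology,
$$\mathrm H^R_j(Z)=\mathrm H_j(R),\qquad \mathrm H_j^R(C)=\bigoplus_{c\in C/R}\mathrm H_j(\langle h_c^n\rangle),\qquad \mathrm H^R_j(Z,C)=\mathrm H_j(Z/R,C/R).$$
The last group vanishes for $j\ge2$, and for $j=1$ it injects into $\mathrm H_0(C/R)$. The exact sequence of the pair gives the lemma. ∎

**Proposition 6.** *Every apex stabilizer is $E_c=\langle h_c\rangle$. Choose $\mathcal P_k\subset N$ to consist of one lift of $h_c$ for one apex $c$ in each $H_k$-orbit, and put $\mathcal P=\bigsqcup_k\mathcal P_k$. Each $A\in\mathcal P$ has order $n$ modulo $K$, and:*

1. *$\mathrm H_2(K)=0$, and $K^{ab}$ is free abelian with basis $e_{A,t}=[tA^nt^{-1}]$, where $A\in\mathcal P$ and $t\in H/\langle A\rangle K$.*
2. *Every $x\in N\setminus K$ is congruent modulo $K$ to some $tA^jt^{-1}$ with $A\in\mathcal P$ and $n\nmid j$. The element $A$, called the **type** of $x$, and the coset $t\langle A\rangle K$ are unique.*
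3. *$[K,K]$ is admissible.*

*Proof.* We first note that (1) of the proposition implies the uniqueness in (2). If $x=\kappa\, tA^jt^{-1}$ with $\kappa\in K$, then in $K^{ab}$
$$[x^n]=j\,e_{A,t}+(1+x+\dots+x^{n-1})[\kappa].\tag{2}$$
At any basis element fixed by $x$, the second summand has coefficient divisible by $n$. So $e_{A,t}$ is the unique $x$-fixed basis element whose coefficient in $[x^n]$ is prime to $n$. This proves uniqueness, and also shows that $x^n\notin[K,K]$.

We now prove part 1 for $K_k$ and $\mathcal P_{<k}=\bigsqcup_{i<k}\mathcal P_i$ by induction on $k$, together with the assertion about stabilizers at earlier steps. The case $k=0$ is trivial. Assume the statement for $k$.

By (T4), each finite-order element of $H_k$ is conjugate to a power of some $A\in\mathcal P_{<k}$. By (T3) it fixes a point of $Y_k$ at distance at least $D$ from $C_k$. So, if non-trivial, it is not in $R_k$. In particular, each $A$ keeps order $n$ at all later steps.

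The uniqueness argument applies to $K_k$. It shows that non-trivial finite-order elements of $H_k$ have finite centralizers. Thus the infinite virtually cyclic group $E_c$ has no non-trivial finite normal subgroup. It has no involution either, so it is infinite cyclic. Since $H/N$ is torsion-free, $E_c\le N/K_k$. Hence $E_c=\langle h_c\rangle$.

Consider the extension $1\to K_k\to K_{k+1}\to R_k\to1$. The group $R_k$ is torsion-free, so it permutes the basis of $K_k^{ab}$ freely. The terms
$$\mathrm H_2(R_k),\qquad \mathrm H_1(R_k;K_k^{ab}),\qquad \mathrm H_0(R_k;\mathrm H_2(K_k))$$
of the Lyndon–Hochschild–Serre spectral sequence therefore all vanish. So $\mathrm H_2(K_{k+1})=0$, and the sequence
$$0\to(K_k^{ab})_{R_k}\to K_{k+1}^{ab}\to R_k^{ab}\to0$$
is exact. The proposed basis elements with $A\in\mathcal P_{<k}$ form a basis of the left term. By Lemma 5, those with $A\in\mathcal P_k$ map to a basis of the right term. This completes the induction, and part 1 follows by taking direct limits.

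An element $x\in N$ has finite order in some $H_k$, which gives existence in part 2.

A torsion element of $H/[K,K]$ is represented by some $x\in N$. Since $K^{ab}$ is torsion-free and $x^n\notin[K,K]$ for $x\in N\setminus K$, this element is trivial. Finally, if $u$ is a law of $H/N$, then $[u(\mathbf x)^n,u(\mathbf y)^n]$ is a law of $H/[K,K]$. This proves part 3. ∎

## 4. The local–global principle

### Marking apices

We need to decide which apices a side of a triangle passes through, with exact agreement between different sides.

**Lemma 7.** *Let $T\ge1$, $r=20T+300$ and $D\ge10r$. Let $\Gamma$ act isometrically on a 1-hyperbolic space with an invariant $D$-separated set $C$ of apices, and let $d(o,C)\ge D$. Suppose at most $T$ triangles $(x,y,z)\in\Gamma^3$ are given.*

*One can assign to all pairs $(x,y)\in\Gamma^2$, equivariantly, finite sequences $M(x,y)$ of apices, with $M(y,x)$ the reverse of $M(x,y)$, so that:*

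1. *If $(xo|yo)_c\le200$ then $c\in M(x,y)$. If $c\in M(x,y)$ then $(xo|yo)_c\le r$.*
2. *For each given triangle there are sequences $L_x,L_y,L_z$ such that $M(x,y)$ is $L_x$ followed by the reverse of $L_y$, and likewise for the other two sides. A common last term of $L_x$ and $L_y$ is listed only once.*

*Proof.* Write $x$ for $xo$. For distinct apices $b,c$ and any point $p$,
$$(p|c)_b+(p|b)_c=d(b,c)\ge D.\tag{3}$$

**Step 1: directions at an apex.** Fix $c\in C$. In this step, write $|x|=d(c,x)$ and $(x|y)=(x|y)_c$. Form a graph on $\Gamma o\cup(C\setminus\{c\})$ by joining an apex $b$ to a point $x$ whenever $(c|x)_b\le r$. This condition is equivalent to $(b|x)\ge|b|-r$. Write $x\sim_c y$ if $x$ and $y$ are in the same component.

Consider a simple path in this graph containing an apex, and let $b$ be an apex on it nearest to $c$. We claim that every vertex $x$ of the path satisfies
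$$(b|x)\ge|b|-r-2.$$
Use induction on the length of the path. For $x\ne b$, delete $b$, take the remaining subpath containing $x$, and let $u$ be its vertex next to $b$. By the choice of $b$ we have $(b|u)\ge|b|-r$. So assume $x\ne u$. The subpath then contains an apex; let $b'$ be one nearest to $c$. By induction,
$$(b'|u)\ge|b'|-r-2,\qquad (b'|x)\ge|b'|-r-2.$$
Hence $(b|b')\ge|b|-r-3$, and so $D\le d(b,b')\le|b'|-|b|+2r+6$. In particular $|b'|\ge|b|+2$. Therefore
$$(b|x)\ge\min\{(b|u),(u|b'),(b'|x)\}-2\ge|b|-r-2,$$
as claimed.

It follows that $x\sim_cy$ implies $(x|y)_c\ge D-r-3$. Define
$$f_c(x,y)=\inf\{(x'|y')_c:\ x'\sim_cx,\ y'\sim_cy\}.$$
This number depends only on the classes of $x$ and $y$. By hyperbolicity,
$$f_c(x,y)\le(x|y)_c,\qquad\text{and}\qquad f_c(x,y)\le r\ \Rightarrow\ (x|y)_c\le f_c(x,y)+2.\tag{4}$$

**Step 2: ordering.** Put $\eta=r-8$, and call $c$ *near* $(x,y)$ if $(x|y)_c\le\eta$. Let $b\ne c$ be near $(x,y)$. One of $(x|c)_b,(y|c)_b$ is at most $\eta+1$, and so is one of $(x|b)_c,(y|b)_c$. By (3), after possibly interchanging $b$ and $c$,
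$$(x|c)_b\le\eta+1,\qquad(y|b)_c\le\eta+1.\tag{5}$$
In this case write $b<c$. Both $d(x,c)-d(x,b)$ and $d(y,b)-d(y,c)$ are then at least $D-2\eta-2$. So there are finitely many near apices, and $<$ orders them by increasing distance from $x$ and by decreasing distance from $y$.

Given $z$, at most two near apices $c$ satisfy both $z\not\sim_cx$ and $z\not\sim_cy$. To see this, let $c_1<c_2<c_3$ be near. By hyperbolicity and symmetry we may assume $(x|z)_{c_2}\le\eta+1$. By (3) and (5), $(x|c_1)_{c_2}\ge D-\eta-1$, so $(c_1|z)_{c_2}\le\eta+2$. Also $(c_1|y)_{c_2}\le\eta+1$. Hence $z\sim_{c_1}c_2\sim_{c_1}y$.

**Step 3: choosing a threshold.** For $\lambda\in[200,r-10]$, let $M(x,y)$ be the set $\{c:f_c(x,y)\le\lambda\}$, ordered as in Step 2. By (4), its elements are near $(x,y)$ and assertion 1 holds.

Suppose that, in a given triangle, $c$ belongs to $M(x,y)$ but to neither $M(x,z)$ nor $M(z,y)$. Then $z\not\sim_cx$ and $z\not\sim_cy$. This leaves at most two possibilities for $c$, independently of $\lambda$. Moreover,
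$$f_c(x,y)\le\lambda<\min\{(x|z)_c,(z|y)_c\}\le f_c(x,y)+3.$$
There are at most $3T$ sides, so this happens only for $\lambda$ in a set of measure at most $18T<r-210$. Choose $\lambda$ outside this set. Then in each given triangle, an apex marked on one side is marked on another.

**Step 4: tripods.** Put $L_x=M(x,y)\cap M(x,z)$, ordered by distance from $x$, and define $L_y,L_z$ similarly. Then $M(x,y)=L_x\cup L_y$ as sets. It remains to show that distinct $b\in L_x$ and $c\in L_y$ satisfy $b<c$ on $(x,y)$.

If instead $c<b$, then $(x|c)_b$ and $(y|b)_c$ are at least $D-\eta-1$. Since $(x|z)_b\le\eta$ and $(y|z)_c\le\eta$, hyperbolicity gives $(z|c)_b\le\eta+1$ and $(z|b)_c\le\eta+1$. This contradicts (3). ∎

### Induction on the number of triangles

Fix a finite symmetric set $S\subset H$ containing $1$. Call a quotient $\Gamma$ of $H$ **$T$-good** if the following holds. For every family of at most $T$ triples $(g,g',g'')$ in $\Gamma$ with $gg'g''=1$, there is a function $\sigma:\Gamma\to H$ such that

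* $\sigma(g^{-1})=\sigma(g)^{-1}$ for all $g\in\Gamma$;
* $\sigma(\bar s)=s$ for all $s\in S$;
* $\sigma(g)\sigma(g')\sigma(g'')=1$ for each triple of the family.

We do not require $\sigma$ to be a section. The last condition is automatic for a triple containing $1$. If $H/K$ is $T$-good, then so is $H/[K,K]$, by composing with the projection.

**Proposition 8.** *For every $T\ge0$ there is an admissible $N$ such that $H/N$ is $T$-good.*

*Proof.* For $T=0$, take any tower for $S$. Since $S$ embeds in $H/K$, we can put $\sigma(\bar s)=s$, and $\sigma=1$ elsewhere. The admissible subgroup $[K,K]$ then works.

Let $T\ge1$, and let $N$ be admissible with $Q=H/N$ being $(T-1)$-good. Take a tower over $N$ for $S$, with $D$ large enough for Lemma 7. We show by induction on $k$ that every $H_k$ is $T$-good. This is clear for $H_0=H$.

Assume it for $H_k$, and take at most $T$ triples in $\Gamma=H_{k+1}$. Apply Lemma 7 to the space $\bar Y_k$, the point $\bar o_k$, and the triangles $(x,y,z)=(1,g,gg')$. For $s\in S$ the sequence $M(1,\bar s)$ is empty, since $(\bar o_k|\bar s\bar o_k)_c\ge D-1>r$.

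For each triangle, let $x'$ be the last term of the sequence $(x,L_x)$, and define $y',z'$ similarly. Call $(x',y',z')$ the *centre* of the triangle. Its entries lie in $\Gamma\sqcup\bar C_k$. Let $\theta:\Gamma\to Q$ be the projection. By Proposition 6, $\theta$ kills all apex stabilizers.

**Case 1: some centre contains both a group element $\gamma$ and an apex $c$.** Since $\theta$ kills apex stabilizers, it extends to a $\theta$-equivariant map $\tau:\Gamma\sqcup\bar C_k\to Q$ with $\tau(c)=\theta(\gamma)$. The function $\omega(u,v)=\tau(u)^{-1}\tau(v)$ is $\Gamma$-invariant.

Each centre gives a triple $\big(\omega(x',y'),\omega(y',z'),\omega(z',x')\big)$ in $Q$ with product $1$. At least one of these triples contains $1$. As $Q$ is $(T-1)$-good, a single function $\sigma':Q\to H$ works for all of them.

For a sequence $(v_0,\dots,v_m)$ in $\Gamma\sqcup\bar C_k$, put
$$\Pi(v_0,\dots,v_m)=\sigma'(\omega(v_0,v_1))\cdots\sigma'(\omega(v_{m-1},v_m)).$$
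Define $\sigma(g)=\Pi(1,M(1,g),g)$. By equivariance $\sigma$ respects inverses, and $\sigma(\bar s)=s$ for $s\in S$. By Lemma 7, each side $(x,y)$ of a given triangle satisfies
$$\sigma(x^{-1}y)=\Pi(x,L_x)\ \sigma'(\omega(x',y'))\ \Pi(y,L_y)^{-1}.$$
The product around the triangle is therefore $1$.

**Case 2: Case 1 fails, and some centre consists of three apices.** In each triangle, the three sequences $M$ are either all empty or all non-empty. At most $T-1$ triangles are of the first kind. Choose $\sigma':Q\to H$ for the images of their triples. Put $\sigma(g)=\sigma'(\theta(g))$ if $M(1,g)$ is empty, and $\sigma(g)=1$ otherwise. All three conditions hold.

**Case 3: all centres consist of group elements.** Now $M$ is empty on every side. Whenever $M(1,g)$ is empty, every short path from $\bar o_k$ to $g\bar o_k$ lies in $\bar Y_k^\circ$, by Lemma 7. Subdivide such a path and lift it through the covering (1), starting at $o_k$. The lift ends at $\tilde go_k$ for a unique preimage $\tilde g\in H_k$ of $g$.

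A triangle of short paths in $\bar Y_k^\circ$, with vertices $p,q,v$, is null-homotopic in $\operatorname{Rips}(\bar Y_k^\circ)$. Indeed, for $t\le(q|v)_p$, the points at arclength $t$ on the two sides issuing from $p$ have Gromov product at least $t-3$ at $p$. So they are within $6$ of each other. The same holds at $q$ and $v$, and the remaining middle part of each side has length at most $1$. The triangle is thus cut into loops of diameter at most $8$, each lying in a simplex.

Such triangles, including bigons, therefore lift to closed loops. So $\tilde g$ does not depend on the path, $\widetilde{g^{-1}}=\tilde g^{-1}$, and $\tilde g\tilde g'\tilde g''=1$ for each given triple. By (L), the lift of $\bar s$ is the image of $s$ in $H_k$. Put $\tilde g=1$ when $M(1,g)$ is non-empty. Since $H_k$ is $T$-good, there is a function $H_k\to H$ that works for the lifted triples. Compose it with $g\mapsto\tilde g$.

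This proves that all $H_k$ are $T$-good.

The group $H/K$ has no involutions, and $S$ embeds in it. So there is a set-theoretic section $H/K\to H$ that respects inverses and sends $\bar s$ to $s$. Under this section, finitely many triples with product $1$ in $H/K$ become triples with product $1$ in some $H_k$. Hence $H/K$ is $T$-good, and $[K,K]$ is the required admissible subgroup. ∎

**Corollary 9.** *For every finite system of equations with constants in $H$, there is an admissible $N$ such that solvability in $H/N$ implies solvability in $H$.*

*Proof.* By adding variables, rewrite the system as $T$ equations $uvw=1$. Here each letter is a variable, the inverse of a variable, or an element of a finite symmetric set $S\ni1$. Take $N$ from Proposition 8. A solution in $H/N$ gives $T$ triples, and applying the corresponding $\sigma$ to the values of the variables gives a solution in $H$. ∎

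**Proof of Theorem 3.** Take $N$ from Corollary 9 and a law $w$ of $H/N$. A solution in $H/w(H)$ projects to $H/N$, so the system is solvable in $H$. The converse is clear. ∎

## 5. Test words for verbal subgroups

In a tower, for $A\in\mathcal P_0$, say that $g\in H_k$ has *type $A$* if it is non-trivial and conjugate to a power of the image of $A$.

**Lemma 10.** *Let $p\ge1$ be an integer, and consider a tower with $D\ge1400p$. Let $u,v\in H/K$. Suppose that $u$, $v$, $uv$ and $u^pv^p$ are non-trivial elements of $N/K$ with types in $\mathcal P_0$. Then $u$ and $v$ have lifts to $H$ for which these four words have the same respective types.*

*Proof.* Such lifts exist in $H_k$ for large $k$. So it suffices to lift a pair $u,v$ with the stated types from $H_{k+1}$ to $H_k$.

**An almost fixed point.** We use a coarse form of Serre's lemma on elliptic pairs. Each of $u,v,uv$ fixes a point of $\bar Y_k$. Let $uv$ fix $x$, and put $x'=vx$, so that $ux'=x$. Write $d(x,x')=2t$, and choose a point $m$ within $t+1$ of both $x$ and $x'$.

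Let $v$ fix $q$, and put $s=d(q,x)=d(q,x')$. The four-point inequality gives $d(q,m)\le s-t+3$. Applying it again,
$$d(m,vm)+d(q,x')\le(s-t+3)+(t+1)+2.$$
So $d(m,vm)\le6$, and symmetrically $d(m,um)\le6$.

Lift $m$ to $y\in Y_k$, and choose lifts of $u$ and $v$ that move $y$ by at most $7$. Each of the four words in these lifts moves $y$ by at most $\ell=14p$. Let $g\in H_k$ be one of them, and let $A$ be the type of $\bar g$. We show that $g$ has type $A$.

**Lifting the type.** Choose $h\in H_k$ of type $A$ with $\bar h=\bar g$. It fixes a point $z\in Y_k$. By the four-point inequality, $\bar g$ moves every point of a short path from $\bar y$ to $\bar z$ by at most $\ell+3$. Choose points $y=y_0,\dots,y_j\in Y_k$ projecting to this path, with $d(y_i,y_{i+1})\le1$ and $y_j\in R_kz$.

As long as $d(y_i,C_k)\ge10\ell$, we have
$$d(y_i,gy_i)=d(\bar y_i,\bar g\bar y_i)\le\ell+3.$$
Indeed, inductively $d(y_i,gy_i)\le\ell+5<5\ell$, so (L) applies.

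Suppose some $y_i$ is at distance less than $10\ell$ from an apex $c$, and take the first such $i$. Then $d(c,gc)\le21\ell+5<D$, so $g$ fixes $c$. Hence $g$ is conjugate to a power of some $B\in\mathcal P_k$. Uniqueness of types in Proposition 6 gives $B=A$.

Otherwise $g$ fixes $y_j=\kappa z$, where $\kappa\in R_k$. The element $g^{-1}\kappa h\kappa^{-1}$ lies in $R_k$ and fixes $y_j$, so it is trivial by (T1). Thus $g$ is conjugate to $h$. ∎

Conjugacy of tuples below means simultaneous conjugacy.

**Proposition 11.** *Let $N$ be admissible and $\mathbf a\in H^m$. There are a tuple $\mathbf b$ in $H$ and a word $w(\mathbf y,\mathbf z)$ such that*
$$w(\mathbf a,\mathbf b)\notin\big\langle\, w(\mathbf a',\mathbf b')\ :\ \mathbf a'\text{ is not conjugate to }\mathbf a\text{ modulo }N\,\big\rangle,$$
*where $\mathbf a'$ and $\mathbf b'$ range over tuples in $H$.*

*Proof.* **Step 1: auxiliary words.** Let $V\le N$ be the verbal subgroup of $H$ defined by a law of $H/N$. It is non-abelian, because $H$ contains a non-abelian free group.

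The group $V$ contains non-trivial elements $\alpha,\beta$ that are non-commensurable, meaning that no non-trivial powers of them are conjugate in $H$. To see this, take non-commuting $\alpha,\gamma\in V$ and a tower over $N$ for $S=\{1,\alpha,[\alpha,\gamma]\}$, of exponent $q$. Put $\beta=\alpha^q\gamma\alpha^q\gamma^{-1}$. In the basis of Proposition 6, the class of $\beta$ has two-point support. A power of a conjugate of $\alpha$ lying in the kernel has support of size at most one.

Write $\alpha=f(\mathbf b)$ and $\beta=f_0(\mathbf b)$, where $f(\mathbf z)$ and $f_0(\mathbf z)$ are laws of $H/N$. Put $f_i=y_if_0y_i^{-1}$ for $1\le i\le m$, and set $a_0=a'_0=1$. Let $A$ and $B$ generate the maximal cyclic subgroups of $H$ containing $\alpha$ and $\beta$.

Take a *first tower* over $N$ for $S=\{\alpha,\beta\}$, with exponent $p$ and kernel $J$. List the words
$$f,\qquad f_i,\qquad ff_i,\qquad f^pf_i^p\qquad(0\le i\le m)$$
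as $v_1,\dots,v_d$, with $v_1=f$ and $v_2=f_0$. All their values in $H$ lie in $N$. By non-commensurability, their values at $(\mathbf a,\mathbf b)$ are non-trivial.

Take a *second tower* over $N$, with $D\ge1400p$ and with $S$ containing $1$ and all $v_j(\mathbf a,\mathbf b)$. Let $n$ be its exponent and $K$ its kernel. Types will refer to this tower. Each $v_j(\mathbf a,\mathbf b)$ lies outside $K$ and has a type $A_j\in\mathcal P_0$. In both towers we choose $A$ and $B$ among the representatives in $\mathcal P_0$. Thus $A_1=A\ne B=A_2$.

**Step 2: the types determine $\mathbf a$ modulo $N$.** Suppose that every $v_j(\mathbf a',\mathbf b')$ lies outside $K$ and has type $A_j$. We show that $\mathbf a'$ is conjugate to $\mathbf a$ modulo $N$.

Choose $s_0,t_0\in H$ with
$$f(\mathbf b')\in s_0\langle A\rangle s_0^{-1}K,\qquad f_0(\mathbf b')\in t_0\langle B\rangle t_0^{-1}K.$$
Fix $i$. By Lemma 10, the values of $f$ and $f_i$ at $(\mathbf a',\mathbf b')$ are congruent modulo $K$ to elements
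$$u=sA^{k}s^{-1},\qquad v=tB^{l}t^{-1}\qquad(k,l\ne0)$$
such that $u^pv^p$ is commensurable in $H$ with $\alpha^pa_i\beta^pa_i^{-1}$.

These two products lie in $J$. Their classes in $J^{ab}$ have supports $\{e_{A,s},e_{B,t}\}$ and $\{e_{A,1},e_{B,a_i}\}$. By commensurability, one support is an $H$-translate of the other. Since $A$, $B$ and $J$ lie in $N$, this gives $s^{-1}t\equiv a_i\pmod N$.

On the other hand, uniqueness in Proposition 6 for the second tower gives $s\equiv s_0$ and $t\equiv a_i't_0\pmod N$. Thus
$$s_0^{-1}a_i't_0\equiv a_i\pmod N\qquad(0\le i\le m).$$
The case $i=0$ gives $s_0\equiv t_0$. Hence $s_0^{-1}\mathbf a's_0\equiv\mathbf a\pmod N$.

**Step 3: one word that detects all the types.** Let $U$ be the $\mathbb F_n$-vector space with basis $\{X_P:P\in\mathcal P\}$. Define a homomorphism $\chi:K\to U$ by $e_{P,t}\mapsto X_P$. For $x\in K$ we have $\chi(x^n)=0$. For $x\in N\setminus K$ of type $P$, formula (2) shows that $\chi(x^n)$ is a non-zero multiple of $X_P$.

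Stallings' theorem [St] says that a homomorphism that is bijective on $\mathrm H_1$ and surjective on $\mathrm H_2$ induces isomorphisms on all lower central quotients. By Proposition 6, it applies to a map from a free group to $K$. So $\bigoplus_j\gamma_jK/\gamma_{j+1}K$ is the free Lie ring on $K^{ab}$. For $\Delta=2^d-1$ we therefore obtain a homomorphism $\Phi:\gamma_\Delta K\to U^{\otimes\Delta}$ satisfying
$$\Phi([\kappa_1,\dots,\kappa_\Delta])=[\chi(\kappa_1),\dots,\chi(\kappa_\Delta)].$$
Brackets are left-normed, and on the right they are taken in the tensor algebra of $U$.

Define
$$w=[\,v_1^n,\ v_2^n,v_2^n,\ \dots,\ v_d^n,\dots,v_d^n\,],$$
where $v_j^n$ occurs $2^{j-1}$ times. All values of $w$ in $H$ lie in $\gamma_\Delta K$.

The tensor $\Phi(w(\mathbf a,\mathbf b))$ is non-zero. Indeed, $[X_A,X_B]\ne0$, and only polynomials in $X_P$ commute with $X_P$. So each further bracket is non-zero.

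If $\Phi(w(\mathbf a',\mathbf b'))\ne0$, then all $v_j(\mathbf a',\mathbf b')$ lie outside $K$. This tensor is then homogeneous in each variable $X_P$, of degree
$$\sum_{j\,:\ v_j(\mathbf a',\mathbf b')\text{ has type }P}2^{j-1}.$$
By uniqueness of binary expansions, these degrees determine all the types.

Now suppose that $\mathbf a'$ is not conjugate to $\mathbf a$ modulo $N$. By Step 2, $\Phi(w(\mathbf a',\mathbf b'))$ has zero component in the multidegree of $\Phi(w(\mathbf a,\mathbf b))$. Since $\Phi$ is a homomorphism, the same holds throughout the subgroup generated by such values. That subgroup therefore does not contain $w(\mathbf a,\mathbf b)$. ∎

## 6. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Consider a system
$$E_1(\mathbf x,\mathbf a)=\dots=E_l(\mathbf x,\mathbf a)=1,$$
where the $E_i$ are words and $\mathbf a$ is a tuple in $H$. Suppose it has a solution $\mathbf g$ in $G$.

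Choose an admissible $N$ for this system by Corollary 9. Apply Proposition 11 to $N$ and the tuple $(\mathbf a,1,\dots,1)$ with $l$ added entries, obtaining $w$ and $\mathbf b$. Define the coefficient-free word
$$W(\mathbf x,\mathbf y,\mathbf z)=w\big(\mathbf y,E_1(\mathbf x,\mathbf y),\dots,E_l(\mathbf x,\mathbf y),\mathbf z\big).$$
By verbal purity,
$$w(\mathbf a,1,\dots,1,\mathbf b)=W(\mathbf g,\mathbf a,\mathbf b)\in W(G)\cap H=W(H).$$
So this element is a product of values of $W^{\pm1}$ in $H$. By Proposition 11, at least one of these values $W(\mathbf h,\mathbf a',\mathbf b')$ satisfies
$$\big(\mathbf a',E_1(\mathbf h,\mathbf a'),\dots,E_l(\mathbf h,\mathbf a')\big)\equiv s\,(\mathbf a,1,\dots,1)\,s^{-1}\pmod N$$
for some $s\in H$. Then $s^{-1}\mathbf hs$ solves the system in $H/N$. By the choice of $N$, the system has a solution in $H$. ∎

**Proof of Corollary 2.** Retracts are verbally pure. Conversely, let $H$ be verbally pure in $G$.

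Suppose $H$ is abelian. The words $[y,z]$ and $x^k[y,z]$ show that $H\cap[G,G]=1$ and $H\cap G^k[G,G]=H^k$ for all $k$. So $H$ embeds as a pure subgroup of the finitely generated abelian group $G^{ab}$. It is therefore a direct summand, and projection onto it gives a retraction $G\to H$.

Suppose $H$ is non-abelian. Then $H\in\mathcal A$, so $H$ is algebraically closed in $G$ by Theorem 1. We finish by the standard argument of [MR]. Let $\mathbf g$ be a finite generating tuple of $G$, and let $\Sigma$ be the set of all equations with constants in $H$ that $\mathbf g$ satisfies.

The group $G$ is equationally Noetherian, by [Se] in the hyperbolic case and by linearity for limit groups. So $\Sigma$ is equivalent over $G$ to a finite subsystem. This subsystem has a solution $\mathbf h$ in $H$, which then satisfies all of $\Sigma$. The assignment $\mathbf g\mapsto\mathbf h$ defines a homomorphism $G\to H$ that is the identity on $H$. ∎

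## References

[AL] I. Agol, Y. Liu, *Presentation length and Simon's conjecture*, J. Amer. Math. Soc. 25 (2012).

[B] O. Bogopolski, *Equations in acylindrically hyperbolic groups and verbal closedness*, Groups Geom. Dyn. 16 (2022); see arXiv:1805.08071 and arXiv:1903.10906.

[BBFS] M. Bestvina, K. Bromberg, K. Fujiwara, A. Sisto, *Acylindrical actions on projection complexes*, Enseign. Math. 65 (2019).

[BM] M. Burger, S. Mozes, *Lattices in product of trees*, Publ. Math. IHÉS 92 (2000).

[C] R. Coulon, *Partial periodic quotients of groups acting on a hyperbolic space*, Ann. Inst. Fourier 66 (2016), 1773–1857; arXiv:1311.0855.

[CK] T. Coulbois, A. Khelif, *Equations in free groups are not finitely approximable*, Proc. Amer. Math. Soc. 127 (1999).

[CS] R. Coulon, Z. Sela, *Equations in Burnside groups*, arXiv:2112.07409.

[CSW] R. Coulon, A. Sisto, H. Wilton, *Power quotients of surface groups and mapping class groups*, arXiv:2507.13701.

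[Da] F. Dahmani, *Combination of convergence groups*, Geom. Topol. 7 (2003).

[De] T. Delzant, *Décomposition d'un groupe en produit libre ou somme amalgamée*, J. Reine Angew. Math. 470 (1996).

[DG] T. Delzant, M. Gromov, *Courbure mésoscopique et théorie de la toute petite simplification*, J. Topol. 1 (2008).

[DGO] F. Dahmani, V. Guirardel, D. Osin, *Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces*, Mem. Amer. Math. Soc. 245 (2017).

[KM] A. Klyachko, A. Mazhuga, *Verbally closed virtually free subgroups*, Sb. Math. 209 (2018); arXiv:1702.07761.

[M] A. Mazhuga, *Free products of groups are strongly verbally closed*, Sb. Math. 210 (2019).

[MR] A. Myasnikov, V. Roman'kov, *Verbally closed subgroups of free groups*, J. Group Theory 17 (2014); arXiv:1201.0497.

[Ol] A. Yu. Ol'shanskii, *Geometry of Defining Relations in Groups*, Kluwer, 1991.

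[Os] D. Osin, *Acylindrically hyperbolic groups*, Trans. Amer. Math. Soc. 368 (2016).

[Se] Z. Sela, *Diophantine geometry over groups VII: The elementary theory of a hyperbolic group*, Proc. London Math. Soc. 99 (2009), 217–273.

[St] J. Stallings, *Homology and central series of groups*, J. Algebra 2 (1965).
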